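\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\dbar}{\overline\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\cH}{\mathcal H}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ve}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{kl}{Key Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Variation of Bergman kernels without boundary regularity]{Variation of Bergman kernels without boundary regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a second order variational formula for the full Bergman kernels of the fibres of an arbitrary bounded pseudoconvex domain, with an arbitrary plurisubharmonic weight. The boundary and the weight contribute a positive measure, which we compute for $C^2$ weights on hyperconvex domains and along weakly pseudoconvex $C^2$ boundaries. As an application, a bounded pseudoconvex family of Bergman complete domains of any dimension is holomorphically trivial if and only if its Bergman spaces are flat.
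\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $D\subset\C^m_t\times\C^n_z$ be pseudoconvex, let $\phi$ be plurisubharmonic on $D$, and let $K^t(\zeta,\bar\eta)$ be the Bergman kernel of the fibre $D_t$ with weight $e^{-\phi}$. Berndtsson's theorem \cite{B06} that $\log K^t(z,\bar z)$ is plurisubharmonic needs no regularity of $D$ or $\phi$. The known \emph{identities} behind this inequality need a great deal. Maitani and Yamaguchi \cite{MY} computed the second variation for smooth families of bordered Riemann surfaces. Wang \cite{W1} did so for smooth families of strongly pseudoconvex domains with $\phi=0$. In \cite{W2} he allowed smooth, fibrewise strictly plurisubharmonic weights and domains in manifolds, and he related flatness to triviality for such families.

Upadrashta studied the curvature of direct images as Hilbert fields, using smooth horizontal lifts \cite{U1}, and proved that $K^t$ is smooth in $t$ under a uniform compactness estimate \cite{U2}. For other results on dependence on parameters see \cite{Ch,MX}. For proper fibrations, Cao, Guenancia and P\u aun \cite{CGP} have curvature formulas for weights with analytic singularities.

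In this paper we obtain an identity for \emph{every} bounded pseudoconvex $D$ and \emph{every} plurisubharmonic $\phi$. The fibres may change topology, and $K^t$ may be discontinuous in $t$. We therefore do not differentiate a family of $\dbar$-Neumann problems. We solve one problem on the total space and let the metric in the fibre directions shrink to zero. In the limit we get a canonical $L^2$ vector field, which replaces the smooth lift of $\partial/\partial t^j$ used in \cite{W1,W2}. This field also yields a triviality criterion with no smoothness assumption.

Several ingredients are borrowed. Our fields are divergence free and have symmetric $\dbar$-derivative. These are Berndtsson's normalizations of representatives for proper fibrations \cite{B09,B15}, and \cite{B15} is also the model for producing holomorphic vector fields from a vanishing curvature. A real analogue is the variational formula of Ball, Barthe and Naor \cite{BBN}. Applying $\partial\dbar$ to the square of a field is Siu's method \cite{Siu}.

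\section{Basic notions and results}

Throughout, $D\subset\C^m\times\C^n$ is a bounded pseudoconvex open set, and $\phi$ is plurisubharmonic on $D$ and not identically $-\infty$ on any component. Put $w=e^{-\phi}$ on $D$ and $w=0$ elsewhere. Let $\pi$ be the projection to $\C^m$. Indices $j,k$ refer to $t$, indices $\alpha,\beta$ to $z$, and $A,B$ to all variables. Integrals are taken with respect to Lebesgue measure. We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(w)$, and $\langle\cdot,\cdot\rangle_t$ for the weighted inner product on $D_t$. Let $\cH_t$ be the weighted Bergman space of $D_t$. For $\eta\in\C^n$ put
\[
U_\eta=\{t:(t,\eta)\in D\},\qquad K_\eta(t,z)=K^t(z,\bar\eta)\quad(t\in U_\eta,\ z\in D_t).
\]
For $(1,0)$-vector fields $\xi,\xi'$ and a function $g$ put
\[
L_g(\xi,\xi')=\sum g_{A\bar B}\,\xi^A\overline{\xi'^B},\qquad L_g(\xi)=L_g(\xi,\xi).
\]
A field $v=\sum v^\alpha\partial_\alpha$ is called \emph{vertical}. We denote by $\dbar_zv$ the matrix $(\dbar_\beta v^\alpha)$, with the Euclidean inner product on matrices.

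We first need a substitute for tangency to the boundary. Let $\Dom\dbar$ be the space of functions $\chi\in L^2(w)$ with $\dbar\chi\in L^2(w)$ in the sense of distributions on $D$. For a field $\xi$ with coefficients in $L^2(w)$ and $h\in L^2(w)$, we write $\xi\in\Dom\delta$ and $\delta\xi=h$ if
\begin{equation}\label{eq:delta}
\sum\langle\xi^A,\dbar_A\chi\rangle=-\langle h,\chi\rangle\qquad\text{for all }\chi\in\Dom\dbar .
\end{equation}
Thus $-\delta$ is the Hilbert space adjoint $\dbar^*$ applied to $\sum\xi^Ad\bar x^A$, where $x=(t,z)$. If all data are smooth up to the boundary and $\rho$ is a defining function, \eqref{eq:delta} says that $h=e^\phi\sum\partial_A(e^{-\phi}\xi^A)$ and that $\xi\rho=0$ on $\partial D$.

In \cite{W1} one lifts $\partial_j$ to a tangent field and then multiplies by $K_\eta$. We shall \textbf{lift $K_\eta\partial_j$ itself}.

\begin{kl}
Fix $\eta$ and $j$. There is a unique vertical field $v_{j\eta}$ on $D\cap\pi^{-1}(U_\eta)$ with the following property. Put
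\[
\xi_{j\eta}=K_\eta\,\partial_j+v_{j\eta}.
\]
For every $\theta\in C_c^\infty(U_\eta)$ we have $\theta\xi_{j\eta}\in\Dom\delta$ and $\delta(\theta\xi_{j\eta})=\theta_jK_\eta$, and $\theta v_{j\eta}$ has the least norm among the vertical parts for which this holds.

The matrix $\dbar_zv_{j\eta}$ is symmetric. Its entries, and the derivatives $\dbar_kK_\eta$, lie in $L^2(w)$ over each compact subset of $U_\eta$.
\end{kl}

By the Key Lemma the following distribution is defined on all of $(U_\eta\cap U_\zeta)\times\C^n$, across $\partial D$:
\begin{equation}\label{eq:Lambda}
\begin{split}
\Lambda(\xi_{j\eta},\xi_{k\zeta})={}&\sum\partial_A\dbar_B\big(\xi_{j\eta}^A\overline{\xi_{k\zeta}^B}\,w\big)\\
&-\Big(\dbar_kK_\eta\,\overline{\dbar_jK_\zeta}+\sum\dbar_\beta v_{j\eta}^\alpha\,\overline{\dbar_\beta v_{k\zeta}^\alpha}\Big)w .
\end{split}
\end{equation}
We extend $\Lambda$ sesquilinearly and write $\Lambda(\xi)=\Lambda(\xi,\xi)$. Fix a smooth nondecreasing function $\kappa$ with $\kappa=0$ on $(-\infty,1]$ and $\kappa=1$ on $[2,\infty)$. Our main result says that $\Lambda$ is the Levi form of the pair $(D,\phi)$.

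\begin{theorem}\label{th:main}
Each $\Lambda(\xi_{j\eta},\xi_{k\zeta})$ is a complex Radon measure carried by $\overline D$. As measures on $U_\eta\cap U_\zeta$,
\begin{equation}\label{eq:main}
\partial_j\dbar_kK^t(\zeta,\bar\eta)=\langle\dbar_kK_\eta,\dbar_jK_\zeta\rangle_t+\langle\dbar_zv_{j\eta},\dbar_zv_{k\zeta}\rangle_t+\pi_*\Lambda(\xi_{j\eta},\xi_{k\zeta}).
\end{equation}
For every finite sum $\xi=\sum c^{jp}\xi_{j\eta_p}$, the following hold over $U=\bigcap U_{\eta_p}$.
\begin{enumerate}[\upshape(a)]
\item $\Lambda(\xi)\ge0$.
\item $\Lambda(\xi)=L_\phi(\xi)\,w$ on every open subset of $D$ where $\phi$ is $C^2$.
\item Suppose that in an open set $W$ the domain $D$ has a $C^2$ defining function $\rho$ with $\partial_z\rho\neq0$, and that $\phi$ extends to a $C^2$ function on $W$. Then, as distributions on $W$,
\[
\mathbf 1_{\partial D}\,\Lambda(\xi)=\lim_{s\downarrow0}\ s^{-1}\kappa'(-\rho/s)\,L_\rho(\xi)\,w .
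\]
\item Suppose that $\rho$ is a smooth negative plurisubharmonic function on $D$ which tends to $0$ at $\partial D$. Then, as distributions on $U\times\C^n$,
\[
\mathbf 1_{\partial D}\,\Lambda(\xi)=\lim_{N\to\infty}L_{e^{N\rho}}(\xi)\,w .
\]
\end{enumerate}
\end{theorem}

Parts (b) and (c) make \eqref{eq:main} explicit for $C^2$ pseudoconvex families of weakly pseudoconvex domains. No finite type condition and no regularity of the Bergman projection is assumed. If $\xi$ is continuous up to the boundary, the limit in (c) is $L_\rho(\xi)e^{-\phi}dS/|\nabla\rho|$, where $dS$ is surface measure. A function as in (d) exists on every hyperconvex domain \cite{KR}, in particular when $\partial D$ is Lipschitz \cite{De}. Where none of (b)--(d) applies, our description of the positive measure $\Lambda(\xi)$ is \eqref{eq:Lambda}.

Measures cannot be avoided. Let $D=\{|t|<1,\ |z|^2<e^{-\psi(t)}\}\subset\C^2$ with $\psi$ bounded and subharmonic, and let $\phi=0$. Then $K^t(0,0)$ is a constant multiple of $e^{\psi(t)}$. It may be discontinuous, and its Laplacian may have a singular part. If $\psi$ is an arbitrary bounded continuous function, the Laplacian need not be a measure. So pseudoconvexity of $D$ is needed as well. It is not needed for the smooth families of \cite{W1}; see the remark at the end of Section~4.

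Following \cite{W1}, we define the curvature of $\{\cH_t\}$ through the kernel:
\[
\Theta_{j\bar k}(\zeta,\bar\eta)=\partial_j\dbar_kK^t(\zeta,\bar\eta)-\langle\dbar_kK_\eta,\dbar_jK_\zeta\rangle_t .
\]
Formula \eqref{eq:main} and (a) give Nakano semi-positivity with a lower bound of Kodaira--Spencer type.

\begin{corollary}\label{co:nakano}
The curvature is a measure, and
\[
\sum c^{jp}\overline{c^{kq}}\,\Theta_{j\bar k}(\eta_q,\bar\eta_p)\ \ge\ \Big\|\sum c^{jp}\,\dbar_zv_{j\eta_p}\Big\|_t^2 .
\]
\end{corollary}

We turn to triviality. Let $\B$ be the unit ball of $\C^m$.

\begin{theorem}\label{th:flat}
Assume that $\phi=0$, $\pi(D)=\B$, and the fibres are connected. The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $\Theta_{j\bar k}(\zeta,\bar\eta)=0$ for all $j,k,\zeta,\eta$.
\item There are holomorphic fields $V_j=\partial_j+\sum V_j^\alpha\partial_\alpha$ on $D$ such that $\partial_jK_\eta+\sum\partial_\alpha(V_j^\alpha K_\eta)=0$ for all $j,\eta$.
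\end{enumerate}
If each fibre is complete for its Bergman metric, they are also equivalent to:
\begin{enumerate}[\upshape(i)]
\setcounter{enumi}{2}
\item There is a fibre-preserving biholomorphic map $\B\times D_0\to D$.
\end{enumerate}
\end{theorem}

The equivalence of (i) and (iii) was proved in \cite{W1} for holomorphic motions of planar domains that are smooth up to the boundary, and in \cite{W2} for smooth strongly pseudoconvex families. Theorem~\ref{th:flat} covers all hyperconvex fibres, since these are Bergman complete \cite{BP,He}, and it does not even assume that they vary continuously. Completeness cannot be omitted. The family $\{|t|<1,\ |z|<1,\ z(2z-t)\ne0\}$ has a kernel independent of $t$, but $D_0$ is not homeomorphic to the other fibres.

A single point $\eta$ already produces holomorphic vector fields, for any weight.

\begin{proposition}\label{pr:one}
If $\log K^t(\eta,\bar\eta)$ is pluriharmonic on an open set $U\subset U_\eta$, then the fields $\xi_{j\eta}/K^t(\eta,\bar\eta)$ are holomorphic on $D\cap\pi^{-1}(U)$.
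\end{proposition}

For the $\partial_j$-component, with $n=1$ and $\phi=0$, this is \cite[Proposition 2.5]{KT}. Koike and Takakura deduce from it that one such $\eta$ forces local triviality when the fibres are simply connected planar domains, also without boundary regularity.

\section{$L^2$-estimates for tangent vector fields}

We use two facts from \cite[Section 4.4]{H90}. First, $e^{-\phi}$ is locally integrable near each point where $\phi>-\infty$, so $\dbar$ is densely defined. Second, on a bounded pseudoconvex open set every $\dbar$-closed $(0,1)$-form in $L^2(w)$ equals $\dbar\chi$ for some $\chi\in L^2(w)$. Hence $\dbar$ has closed range, and the range of $\delta$ is $(\ker\dbar)^\perp$. Note also that $L^2(w)\subset L^2_{\rm loc}(D)$, because $\phi$ is locally bounded above.

\subsection{The basic inequality on an arbitrary domain}

Put
\[
a_{AB}=\dbar_B\xi^A-\dbar_A\xi^B,\qquad
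I(\xi)=\sum\dbar_B\xi^A\,\overline{\dbar_A\xi^B}=\sum|\dbar_B\xi^A|^2-\sum_{A<B}|a_{AB}|^2 ,
\]
and, for real $g$,
\[
E_g(\xi)=L_g(\xi)+2\re\big(\xi g\cdot\overline{\delta\xi}\big)+g|\delta\xi|^2 .
\]
Let $\Omega=\{\rho<0\}$ be smoothly bounded, let $g,\phi\in C^2(\overline\Omega)$, and let $\xi$ be smooth on $\overline\Omega$ with $\xi\rho=0$ on $\partial\Omega$. The twisted Kohn--Morrey--H\"ormander identity \cite[Proposition 2.4]{St} reads
\begin{equation}\label{eq:KMH}
\int_\Omega\big(E_g(\xi)-gI(\xi)\big)e^{-\phi}=\int_\Omega gL_\phi(\xi)e^{-\phi}+\int_{\partial\Omega}gL_\rho(\xi)e^{-\phi}\frac{dS}{|\nabla\rho|}.
\end{equation}
If $\Omega$ is pseudoconvex, $\phi$ is plurisubharmonic and $g\ge0$, the left side is therefore nonnegative. By H\"ormander's density lemma \cite{H65}, the corresponding forms are dense in $\Dom\dbar\cap\Dom\dbar^*$ for the graph norm. The case $g=1$ bounds all $\dbar_B\xi^A$ by that norm. So the left side of \eqref{eq:KMH} is defined and nonnegative for all $\xi\in\Dom\delta$ with $a_{AB}\in L^2(\Omega)$.

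\begin{lemma}\label{le:basic}
Let $\xi\in\Dom\delta$ on $D$, with all $a_{AB}\in L^2(w)$. Put $Q=\|\delta\xi\|^2+\sum_{A<B}\|a_{AB}\|^2$. Then:
\begin{enumerate}[\upshape(1)]
\item $\sum\|\dbar_B\xi^A\|^2\le Q$;
\item $\int gI(\xi)w\le\int E_g(\xi)w$ for every smooth $g\ge0$ on $\C^{m+n}$;
\item $\int L_{e^\psi}(\xi)w\le6Q$ for every smooth plurisubharmonic $\psi\le0$ on $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Exhaust $D$ by smoothly bounded pseudoconvex open sets $\Omega_\nu\Subset D$. Choose smooth plurisubharmonic $\phi_\nu$ near $\overline\Omega_\nu$ decreasing to $\phi$. Then $w_\nu=\mathbf 1_{\Omega_\nu}e^{-\phi_\nu}$ increases to $w$. A subscript $\nu$ will refer to $(\Omega_\nu,\phi_\nu)$.

We note a compactness property. If $\|f_\nu\|_\nu$ is bounded, a subsequence converges weakly in $L^2_{\rm loc}(D)$ to some $f$. Then $f\in L^2(w)$ by lower semicontinuity and monotone convergence. Moreover $\sqrt{w_\nu}f_\nu\to\sqrt wf$ weakly in $L^2$, as one sees by testing against bounded functions with compact support in $D$ that vanish where $w$ is large.

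The main step is to approximate $\xi$ \emph{strongly}. Put $h=\delta\xi$. By the Riesz theorem there is $\chi_\nu\in\Dom\dbar_\nu$ such that
\begin{equation}\label{eq:riesz}
\langle\chi_\nu,\chi\rangle_\nu+\langle\dbar\chi_\nu,\dbar\chi\rangle_\nu=-\sum\langle\xi^A,\dbar_A\chi\rangle_\nu-\langle h,\chi\rangle_\nu
\end{equation}
for all $\chi\in\Dom\dbar_\nu$. The graph norms of the $\chi_\nu$ are bounded. Every subsequence has a further subsequence along which $(\chi_\nu,\dbar\chi_\nu)$ converges, in the above sense, to $(\chi_\infty,\dbar\chi_\infty)$ with $\chi_\infty\in\Dom\dbar$. Take $\chi=\chi_\nu$ in \eqref{eq:riesz}. Since $\sqrt{w_\nu}(\xi,h)\to\sqrt w(\xi,h)$ strongly, the right side tends to $-\sum\langle\xi^A,\dbar_A\chi_\infty\rangle-\langle h,\chi_\infty\rangle=0$. Hence the graph norms of the $\chi_\nu$ tend to $0$.

Put $\xi_\nu^A=\xi^A+\dbar_A\chi_\nu$. By \eqref{eq:riesz}, $\xi_\nu\in\Dom\delta_\nu$ and $h_\nu:=\delta_\nu\xi_\nu=h+\chi_\nu$. The field $\xi_\nu$ has the same $a_{AB}$ as $\xi$, and $\sqrt{w_\nu}(\xi_\nu,h_\nu)\to\sqrt w(\xi,h)$ in $L^2$. In particular $Q_\nu\to Q$. Statements (1) and (2) hold for $\xi_\nu$ on $\Omega_\nu$. In them all terms converge except $\int g\sum|\dbar_B\xi^A_\nu|^2w_\nu$, which is lower semicontinuous. This proves (1) and (2).

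For (3) we use the twist $g=1-p$ with $p=e^\psi$, as Boas and Straube do (see \cite[Chapter 2]{St}). Since $p\le1$, every field $\xi$ satisfies
\begin{equation}\label{eq:self}
|\xi p|^2\le p\,|\xi\psi|^2\le L_p(\xi).
\end{equation}
The inequality on $\Omega_\nu$ gives
\[
\int L_p(\xi_\nu)w_\nu\le2\|\xi_\nu p\|_\nu\|h_\nu\|_\nu+Q_\nu\le\tfrac12\int L_p(\xi_\nu)w_\nu+3Q_\nu .
\]
Now (3) follows from Fatou's lemma.
\end{proof}

\subsection{Shrinking the fibres}

Let $\cH$ be the space of $f\in L^2(w)$ with $\dbar_\beta f=0$ for all $\beta$. For a field $\xi=\sum u_j\partial_j+v$ with $v$ vertical we write $\xi=(u,v)$ and put
\[
I_0(\xi)=\sum\dbar_ku_j\,\overline{\dbar_ju_k}+|\dbar_zv|^2 .
\]
If $\xi$ is smooth, the $u_j$ are holomorphic in $z$ and $\dbar_zv$ is symmetric, then $I(\xi)=I_0(\xi)$. Note that $I_0$ contains no $t$-derivative of $v$.

\begin{proposition}\label{pr:lift}
Let $u_1,\dots,u_m,h\in\cH$, with $b_{jk}:=\dbar_ku_j-\dbar_ju_k\in L^2(w)$. Assume that
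\begin{equation}\label{eq:hyp}
\sum\langle u_j,\dbar_j\chi\rangle=-\langle h,\chi\rangle\qquad\text{for all }\chi\in\cH\cap\Dom\dbar .
\end{equation}
Then there are vertical fields $v$ with $(u,v)\in\Dom\delta$ and $\delta(u,v)=h$. Let $v$ be the one of least norm, and put $\xi=(u,v)$ and $Q=\|h\|^2+\sum_{j<k}\|b_{jk}\|^2$. Then $\dbar_zv$ is symmetric, and for $g,\psi$ as in Lemma~\ref{le:basic}:
\begin{enumerate}[\upshape(1)]
\item $\sum\|\dbar_ku_j\|^2+\|\dbar_zv\|^2\le Q$;
\item $\int gI_0(\xi)w\le\int E_g(\xi)w$;
\item $\int L_{e^\psi}(\xi)w\le6Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:hyp}, $h\perp\ker\dbar$. So $\mathcal A=\{(f,y)\in\Dom\delta:\delta(f,y)=h\}$ is a nonempty closed affine space. For $0<\ve\le1$ let $\xi_\ve=(f,y)=(f_\ve,y_\ve)$ minimize
\[
\|f-u\|^2+\ve\|y\|^2
\]
on $\mathcal A$. Comparison with a fixed element of $\mathcal A$ shows that $f_\ve$ is bounded. The pair $(f-u,\ve y)$ is orthogonal to $\ker\delta$, so the associated $(0,1)$-form is $\dbar$-closed. That is,
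\begin{equation}\label{eq:euler}
\dbar_kf_j-\dbar_jf_k=b_{jk},\qquad\dbar_\beta f_j=\ve\,\dbar_jy^\beta,\qquad\dbar_\beta y^\alpha=\dbar_\alpha y^\beta .
\end{equation}

Pass to the coordinates $(t,\sqrt\ve z)$. This leaves $\delta$, $I$, $L_g$ and $E_g$ unchanged and multiplies Lebesgue measure by a constant. By \eqref{eq:euler}, in these coordinates the only nonzero $a_{AB}$ of $\xi_\ve$ are the $b_{jk}$. So Lemma~\ref{le:basic} applies to $\xi_\ve$ with a constant $Q$ \textbf{independent of $\ve$}. In the original coordinates its part (1) is
\begin{equation}\label{eq:eps}
\sum\|\dbar_kf_j\|^2+\frac2\ve\sum\|\dbar_\beta f_j\|^2+\|\dbar_zy\|^2\le Q .
\end{equation}
Choose $R$ with $|z|\le R$ on $D$. Part (3) with $\psi=|z|^2/R^2-1$ gives $\|y_\ve\|^2\le6eR^2Q$.

Let $(f^0,y^0)\in\mathcal A$ be a weak limit point as $\ve\to0$. By \eqref{eq:eps}, $f^0_j\in\cH$. Together with \eqref{eq:euler}, this shows that $\sum(f_j^0-u_j)d\bar t^j$ is $\dbar$-closed on $D$. It therefore equals $\dbar\chi$ for some $\chi\in L^2(w)$, and necessarily $\chi\in\cH\cap\Dom\dbar$. By \eqref{eq:delta} and \eqref{eq:hyp},
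\[
\|f^0-u\|^2=\sum\langle f_j^0,\dbar_j\chi\rangle-\sum\langle u_j,\dbar_j\chi\rangle=-\langle h,\chi\rangle+\langle h,\chi\rangle=0 .
\]
Thus $(u,y^0)\in\mathcal A$, which proves existence.

Let $v$ be the solution of least norm. Minimality of $\xi_\ve$ gives
\[
\|f_\ve-u\|^2+\ve\|y_\ve\|^2\le\ve\|v\|^2 .
\]
Hence $f_\ve\to u$ strongly and $\|y_\ve\|\le\|v\|$. Every weak limit point of $y_\ve$ is then a solution of norm at most $\|v\|$, so it is $v$. It follows that $y_\ve\to v$ strongly.

Symmetry of $\dbar_zv$ and (1) now follow from \eqref{eq:euler} and \eqref{eq:eps}, and (3) follows from Fatou's lemma. Finally, by \eqref{eq:euler},
\[
I(\xi_\ve)=I_0(\xi_\ve)+\frac2\ve\sum|\dbar_\beta f_j|^2\ \ge\ \sum|\dbar_kf_j|^2+|\dbar_zy|^2-\sum_{j<k}|b_{jk}|^2 .
\]
Strong convergence gives $\int E_g(\xi_\ve)w\to\int E_g(\xi)w$. So (2) follows from Lemma~\ref{le:basic}(2) and weak lower semicontinuity.
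\end{proof}

\section{Variation of Bergman kernels}

\subsection{The canonical lifts}

We first check that $K_\eta$ is measurable. For $c\in\C$,
\[
\|K_\zeta+cK_\eta\|_t=\sup\{|f(\zeta)+\bar cf(\eta)|:f\in\cH_t,\ \|f\|_t\le1\}.
\]
By the mean value inequality this is locally bounded in $(t,\zeta,\eta)$. It is upper semicontinuous by Montel's theorem and Fatou's lemma, since $w$ is lower semicontinuous. By polarization, $K^t(\zeta,\bar\eta)$ is a locally bounded Borel function. In particular $\theta K_\eta\in\cH$ for $\theta\in C_c^\infty(U_\eta)$.

If $f\in\cH$, then $f(t,\cdot)\in\cH_t$ for almost every $t$. Locally in $t$, the value $f(t,\eta)$ is the integral of $f(t,\cdot)$ against a fixed radial test function centred at $\eta$. So evaluation at $\eta$ commutes with distributional derivatives in $t$. We use this without further comment.

\begin{proof}[Proof of the Key Lemma]
Let $\chi\in\cH\cap\Dom\dbar$. Then $\dbar_j\chi\in\cH$, and the reproducing property gives
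\begin{equation}\label{eq:repr}
\langle\theta K_\eta,\dbar_j\chi\rangle=\int\theta\,\partial_j\overline{\chi(t,\eta)}=-\int\theta_j\,\overline{\chi(t,\eta)}=-\langle\theta_jK_\eta,\chi\rangle .
\end{equation}
This is \eqref{eq:hyp} for $u_j=\theta K_\eta$, $u_k=0$ $(k\ne j)$ and $h=\theta_jK_\eta$.

If $m=1$, the condition on $b_{jk}$ is empty, and Proposition~\ref{pr:lift}(1) gives
\begin{equation}\label{eq:cacc}
\|\dbar_j(\theta K_\eta)\|^2\le\int|\theta_j|^2K^t(\eta,\bar\eta).
\end{equation}
For general $m$, fix all base coordinates except $t^j$. The slice of $D$ is a bounded pseudoconvex open set, and on almost every slice $\phi$ is finite almost everywhere. Apply the case $m=1$ to these slices and integrate. For $\chi\in C_c^\infty(D)$ we get
\[
\Big|\int\theta K_\eta\,\dbar_j\chi\Big|^2\le\|\theta_jK_\eta\|^2\int|\chi|^2e^{\phi}.
\]
By the Riesz theorem, \eqref{eq:cacc} holds for all $m$ and all $j$.

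Thus $b_{jk}\in L^2(w)$, and Proposition~\ref{pr:lift} applies on $D$. Let $v[\theta]$ be the resulting vertical field. It is the unique solution orthogonal to the space $\mathcal N$ of vertical fields in $\ker\delta$. If $\sigma$ is a smooth function of $t$, then \eqref{eq:delta} shows that multiplication by $\sigma$ preserves $\Dom\delta$, with $\delta(\sigma\xi)=\sigma\delta\xi+\xi\sigma$. So it preserves $\mathcal N$, and hence also the orthogonal complement of $\mathcal N$. Therefore $v[\sigma\theta]=\sigma v[\theta]$. It follows that $v[\theta]=\theta v_{j\eta}$ for a single field $v_{j\eta}$. The remaining assertions are contained in Proposition~\ref{pr:lift}.
\end{proof}

\subsection{The second order variational formula}

\begin{proof}[Proof of \eqref{eq:main}, {\upshape(a)} and {\upshape(b)}]
Let $\xi=\sum c^{jp}\xi_{j\eta_p}$, and write $\Lambda[g]$ for the value of $\Lambda(\xi)$ on a real test function $g$ on $U\times\C^n$. By \eqref{eq:Lambda},
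\begin{equation}\label{eq:test}
\Lambda[g]=\int\big(L_g(\xi)-gI_0(\xi)\big)w .
\end{equation}
Choose $\theta\in C_c^\infty(U)$ equal to $1$ near $\pi(\operatorname{supp}g)$. The solution of least norm depends linearly on $(u,h)$, so $\theta\xi$ is a field of the kind constructed in Proposition~\ref{pr:lift}. Near $\operatorname{supp}g$ we have $\delta(\theta\xi)=0$, so $E_g(\theta\xi)=L_g(\xi)$. Part (2) of that proposition gives $\Lambda[g]\ge0$ for $g\ge0$.

Thus $\Lambda(\xi)$ is a positive Radon measure, and it clearly vanishes outside $\overline D$. By polarization each $\Lambda(\xi_{j\eta},\xi_{k\zeta})$ is a measure. Since $D$ is bounded, we may test \eqref{eq:Lambda} against functions of $t$ alone. As $\langle K_\eta,K_\zeta\rangle_t=K^t(\zeta,\bar\eta)$, this gives \eqref{eq:main}.

For (b), let $g$ be supported in an open subset of $D$ where $\phi$ is $C^2$. There \eqref{eq:delta} gives $\sum\partial_A\xi^A=\xi\phi$. Let $\xi_r$ be the mollification of $\xi$ in all variables. Its base components are holomorphic in $z$, and its vertical part has symmetric $\dbar_z$-derivative. So $I(\xi_r)=I_0(\xi_r)\to I_0(\xi)$ in $L^1_{\rm loc}$. Also $\delta\xi_r=(\xi\phi)_r-\xi_r\phi\to0$ in $L^2_{\rm loc}$. Since $g$ has compact support, \eqref{eq:KMH} holds for $\xi_r$ with no boundary condition and no boundary term. Letting $r\to0$ gives $\Lambda[g]=\int gL_\phi(\xi)w$.
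\end{proof}

\subsection{The boundary term}

We keep the above notation. By approximation, \eqref{eq:test} holds for all $g\in C_c^2(U\times\C^n)$.

\begin{proof}[Proof of {\upshape(c)}]
The statement is local, so we may take $W\subset U\times\C^n$ small. Put $\kappa_s=\kappa(-\rho/s)$, and let $y=\xi\rho$ on $D\cap W$ and $y=0$ on $W\setminus D$. We first show that $y$ has zero boundary values.

Every $G\in C_c^1(W)$ restricts to an element of $\Dom\dbar$, so $\int(\xi G)w=0$. The same holds for $G\kappa_s$. Hence
\begin{equation}\label{eq:flux}
s^{-1}\int G\,\kappa'(-\rho/s)\,y\,w=\int\kappa_s(\xi G)w\longrightarrow0\qquad(s\to0).
\end{equation}
On $D\cap W$ we have
\[
\dbar_\beta y=\sum\rho_\alpha\dbar_\beta\xi^\alpha+\sum\xi^A\rho_{A\bar\beta}=:y_\beta .
\]
Extended by zero, $y_\beta$ lies in $L^2_{\rm loc}(W)$. Now
\[
\dbar_\beta(\kappa_sy)=\kappa_sy_\beta-s^{-1}\kappa'(-\rho/s)\rho_{\bar\beta}\,y .
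\]
Since $\rho_{\bar\beta}e^\phi$ is $C^1$, the last term tends to $0$ as a distribution by \eqref{eq:flux}. Thus $\dbar_\beta y=y_\beta$ on all of $W$. By Plancherel's theorem, applied after a cut-off, all first $z$-derivatives of $y$ lie in $L^2_{\rm loc}(W)$.

Because $\partial_z\rho\ne0$, some real $z$-coordinate direction is transversal to $\partial D$. On almost every line in that direction, $y$ is absolutely continuous and vanishes for $\rho\ge0$. So for small neighbourhoods $W'\Subset W''\Subset W$ the one-dimensional Poincar\'e inequality gives
\begin{equation}\label{eq:hardy}
s^{-2}\int_{W'\cap\{-2s<\rho<0\}}|y|^2\le C\int_{W''\cap\{-2s<\rho<0\}}|\nabla_zy|^2\longrightarrow0 .
\end{equation}

Apply \eqref{eq:test} to $g(1-\kappa_s)$ with $g\in C_c^\infty(W')$. With $\kappa',\kappa''$ evaluated at $-\rho/s$,
\begin{align*}
\Lambda[g(1-\kappa_s)]={}&\int(1-\kappa_s)\big(L_g(\xi)-gI_0(\xi)\big)w+\int g\frac{\kappa'}sL_\rho(\xi)w\\
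&+\int\Big(\frac{2\kappa'}s\re(\xi g\cdot\bar y)-g\frac{\kappa''}{s^2}|y|^2\Big)w .
\end{align*}
By dominated convergence, the left side tends to $\int_{\partial D}g\,d\Lambda(\xi)$ and the first integral tends to $0$. The last integral tends to $0$ by \eqref{eq:hardy}. This proves (c).
\end{proof}

\begin{proof}[Proof of {\upshape(d)}]
Fix a real $g\in C_c^\infty(U\times\C^n)$. All integrals below are over $D\cap\operatorname{supp}g$. Put $p_N=e^{N\rho}$. By \eqref{eq:self} and Proposition~\ref{pr:lift}(3),
\begin{equation}\label{eq:unif}
\int|\xi p_N|^2w\le N^2\int p_N|\xi\rho|^2w\le\int L_{p_N}(\xi)w\le C
\end{equation}
for all $N>0$. Taking $N=1/r$ gives
\begin{equation}\label{eq:layer}
\int_{\{\rho>-r\}}|\xi\rho|^2w\le eCr^2 .
\end{equation}

Fix $N$, and put $\tau=1-p_N$ and $F_s(x)=x\kappa(x/s)$. The function $gF_s(\tau)$ has compact support in $D$, and we insert it in \eqref{eq:test}. The derivatives $F_s'$ are uniformly bounded and tend to $1$ on $(0,\infty)$. Also $F_s''=O(1/s)$, and $F_s''$ is supported in $[s,2s]$. By \eqref{eq:layer}, $\int|F_s''(\tau)||\xi\tau|^2w=O(s)$. The other terms converge by dominated convergence and \eqref{eq:unif}. Letting $s\to0$ we obtain
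\[
\int_Dg\tau\,d\Lambda(\xi)=\int\tau\big(L_g(\xi)-gI_0(\xi)\big)w-2\re\int\xi g\cdot\overline{\xi p_N}\,w-\int gL_{p_N}(\xi)w .
\]

Now let $N\to\infty$. The left side tends to $\int_Dg\,d\Lambda(\xi)$, and the first term on the right tends to $\Lambda[g]$. In the second term write $\xi p_N=2p_{N/2}\,\xi p_{N/2}$. In $L^2(w)$, the function $p_{N/2}\,\xi g$ tends to $0$ and $\xi p_{N/2}$ is bounded, so this term tends to $0$. Hence $\int gL_{p_N}(\xi)w\to\int_{\partial D}g\,d\Lambda(\xi)$. Theorem~\ref{th:main} is proved.
\end{proof}

\begin{remark}
For the smooth strongly pseudoconvex families of \cite{W1}, formula \eqref{eq:main} holds pointwise, even if $D$ is not pseudoconvex. Let $V$ be a smooth lift of $\partial_j$ tangent to the boundary. By Hamilton's theorem \cite{Ha}, $K_\eta$ and the fibrewise $\dbar$-Neumann solutions with smooth data are smooth in $(t,z)$ up to the boundary. Moreover $\delta(K_\eta V)\perp\cH_t$ by \cite[Section 2]{W1}. So we can add to $K_\eta V$ a smooth vertical tangent field such that the sum $\xi=K_\eta\partial_j+v$ has $\delta\xi=0$ and $\dbar_zv$ symmetric. Then \eqref{eq:KMH} with $g=g(t)$, after polarization, is \eqref{eq:main}, and $\Lambda$ is given by the right side of \eqref{eq:KMH}.
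\end{remark}

\section{Applications to triviality of families}

\begin{lemma}\label{le:null}
Suppose that $\Theta_{j\bar j}(\eta,\bar\eta)=0$ on an open set $U\subset U_\eta$. Then $v=v_{j\eta}$ is holomorphic in $z$ over $U$. If $P(z)$ is a holomorphic polynomial with $P(\zeta)=0$, then on $U\cap U_\zeta$
\begin{align}
(vP)(t,\zeta)&=-\langle PK_\eta,\dbar_jK_\zeta\rangle_t,\label{eq:null1}\\
\dbar_k\big[(vP)(t,\zeta)\big]&=-\langle P\,\dbar_kK_\eta,\dbar_jK_\zeta\rangle_t .\label{eq:null2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:main} and (a), $\dbar_zv=0$ and $\Lambda(\xi_{j\eta})=0$ over $U$. In particular $vP\in\cH_t$ for almost every $t$. Let $\theta,\tilde\theta\in C_c^\infty(U\cap U_\zeta)$ with $\tilde\theta=1$ near $\operatorname{supp}\theta$. Apply \eqref{eq:delta} to $\theta\xi_{j\eta}$ and $\chi=\tilde\theta\,\overline PK_\zeta$. This gives
\[
\int\theta\big(\langle PK_\eta,\dbar_jK_\zeta\rangle_t+(vP)(t,\zeta)\big)=-\int\theta_jP(\zeta)K^t(\zeta,\bar\eta)=0,
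\]
which is \eqref{eq:null1}.

By (a) and the Cauchy--Schwarz inequality, $\Lambda(\xi_{j\eta},\xi_{k\zeta})=0$ over $U\cap U_\zeta$. Test this against $g=\theta P$, for which
\[
L_g(\xi_{j\eta},\xi_{k\zeta})=(\theta_{j\bar k}PK_\eta+\theta_{\bar k}\,vP)\overline{K_\zeta}.
\]
We get $\int\theta_{\bar k}(vP)(t,\zeta)=\int\theta\langle P\dbar_kK_\eta,\dbar_jK_\zeta\rangle_t$, which is \eqref{eq:null2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:one}]
Put $\lambda(t)=K^t(\eta,\bar\eta)$. Then $\lambda_{\bar k}=\langle\dbar_kK_\eta,K_\eta\rangle_t$, so
\[
\lambda_{k\bar k}=|\lambda_{\bar k}|^2/\lambda\le\|\dbar_kK_\eta\|_t^2 .
\]
By Corollary~\ref{co:nakano} equality holds. Hence $\Theta_{k\bar k}(\eta,\bar\eta)=0$ and $\dbar_kK_\eta=(\lambda_{\bar k}/\lambda)K_\eta$ for every $k$. Lemma~\ref{le:null} with $P=z^\alpha-\zeta^\alpha$ gives $\dbar_zv_{j\eta}=0$ and $\dbar_kv_{j\eta}=(\lambda_{\bar k}/\lambda)v_{j\eta}$. Thus $\dbar(\xi_{j\eta}/\lambda)=0$.
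\end{proof}

From now on $\phi=0$. We need the following division property:
\begin{equation}\label{eq:skoda}
\{f\in\cH_t:f(\zeta)=0\}=\sum_\beta(z^\beta-\zeta^\beta)\cH_t,\qquad\zeta\in D_t .
\end{equation}
By Skoda's theorem \cite{Sk}, a holomorphic $f$ on a pseudoconvex domain with $\int|f|^2|z-\zeta|^{2-4n}<\infty$ can be written as $\sum(z^\beta-\zeta^\beta)f_\beta$ with $f_\beta$ holomorphic and $\int|f_\beta|^2|z-\zeta|^{4-4n}<\infty$. Since $D_t$ is bounded, the $f_\beta$ and all polynomials lie in $\cH_t$. Subtracting from $f$ its Taylor polynomial of degree $2n$ gives \eqref{eq:skoda}.

\begin{proof}[Proof of Theorem~\ref{th:flat}]
(i) $\Rightarrow$ (ii). Fix $j$. Outside one null set of $t$, \eqref{eq:null1} holds for all rational points $\eta,\zeta\in D_t$ and all nonconstant monomials $P$ in $z-\zeta$. For such $t$ and $\zeta$ consider the continuous functional
\[
\ell^\alpha(f)=-\langle(z^\alpha-\zeta^\alpha)f,\dbar_jK_\zeta\rangle_t,\qquad f\in\cH_t .
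\]
By \eqref{eq:null1} with $P=(z^\alpha-\zeta^\alpha)(z^\beta-\zeta^\beta)$, it annihilates $(z^\beta-\zeta^\beta)K_\eta$. The $K_\eta$ with $\eta$ rational span a dense subspace of $\cH_t$. So by \eqref{eq:skoda}, $\ell^\alpha$ annihilates every $f$ with $f(\zeta)=0$. Thus
\[
\ell^\alpha(f)=V_j^\alpha(t,\zeta)f(\zeta),\qquad V_j^\alpha(t,\zeta):=\ell^\alpha(1).
\]
With $P=z^\alpha-\zeta^\alpha$, formulas \eqref{eq:null1} and \eqref{eq:null2} become
\begin{equation}\label{eq:V}
v_{j\eta}^\alpha(t,\zeta)=V_j^\alpha(t,\zeta)K^t(\zeta,\bar\eta),\qquad
\dbar_kv_{j\eta}^\alpha(t,\zeta)=V_j^\alpha(t,\zeta)\,\dbar_kK^t(\zeta,\bar\eta).
\end{equation}

Take $\eta=\zeta$, and put $X(t)=v^\alpha_{j\zeta}(t,\zeta)$ and $\lambda(t)=K^t(\zeta,\bar\zeta)$. The real function $\lambda$ lies in $W^{1,2}_{\rm loc}$ by the Key Lemma, and $\lambda\ge1/\operatorname{vol}(D_t)\ge c>0$. So $1/\lambda$ is bounded and lies in $W^{1,2}_{\rm loc}$. Also $X\in L^2_{\rm loc}$, and $\dbar_kX=X\lambda_{\bar k}/\lambda\in L^1_{\rm loc}$ by \eqref{eq:V}. Mollifying $1/\lambda$ justifies the product rule, which gives $\dbar_k(X/\lambda)=0$. Thus $V_j^\alpha(\cdot,\zeta)$ is holomorphic for each rational $\zeta$.

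The lower bound $c$ and the Cauchy estimates for $K^t$ are locally uniform in $t$. So each point of $D$ has a product neighbourhood on which $|K_\eta|\ge c/2$ for some rational $\eta$. There $v_{j\eta}^\alpha/K_\eta$ is square integrable, holomorphic in $z$, and holomorphic in $t$ for a dense set of $z$. It is therefore almost everywhere equal to a holomorphic function. By \eqref{eq:V} these functions patch together to a holomorphic function $V_j^\alpha$ on $D$, and $\xi_{j\eta}=K_\eta V_j$ for rational $\eta$. Since $\sum\partial_A\xi^A_{j\eta}=0$, the equation in (ii) holds for rational $\eta$, and then for all $\eta$ by continuity.

(ii) $\Rightarrow$ (i). Fix $\zeta$. We have $\langle K_\eta,\dbar_jK_\zeta\rangle_t=\partial_jK^t(\zeta,\bar\eta)$. So for almost every $t$ the identity
\[
\langle f,\dbar_jK_\zeta\rangle_t=-\sum\partial_\alpha(V_j^\alpha f)(\zeta)
\]
holds for $f=K_\eta$ with $\eta$ rational, and hence for all $f\in\cH_t$. Take $f=\dbar_kK_\eta$. Since $V_j$ is holomorphic, the right side is then $\dbar_k\partial_jK^t(\zeta,\bar\eta)$, which gives (i).

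(iii) $\Rightarrow$ (ii). Let $V_j$ be the image of $\partial_j$ under the trivialization. The equation in (ii) is the $t^j$-derivative of the transformation rule for the Bergman kernel.

(ii) $\Rightarrow$ (iii). All derivatives of $K^t(\zeta,\bar\eta)$ in $\zeta,\bar\eta$ are locally bounded. The equation in (ii) and its conjugate express $\partial_jK$ and $\dbar_jK$ through these derivatives, with smooth coefficients. By induction all derivatives of $K$ are locally bounded. So outside a null set of $t$, $K$ agrees with a smooth function. The function $\log K^t(z,\bar z)$ is plurisubharmonic on $D$ by \cite[Theorem 1.1]{B06}. Being almost everywhere equal to a smooth function, it is smooth. By (ii),
\[
V_j\log K^t(z,\bar z)=-\sum\partial_\alpha V_j^\alpha ,
\]
and the right side is holomorphic.

For $a\in\B$ put $X_a=2\re\sum a^jV_j$. Its local flow is holomorphic and covers $t\mapsto t+sa$. Since $X_a\log K$ is pluriharmonic, the flow preserves $i\partial\dbar\log K$. So it acts by local isometries between the Bergman metrics of the fibres.

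We claim that the integral curves of $X_a$ exist over the whole segment $\{sa:0\le s\le1\}$. This segment is covered by finitely many compact intervals $J$, over each of which at least one integral curve exists. Fix $s_1\in J$. Let $S\subset D_{s_1a}$ be the set of points whose integral curve exists over $J$. It is open and nonempty, and it suffices to show that $S=D_{s_1a}$.

Otherwise there is a smooth path $\gamma:[0,1]\to D_{s_1a}$ with $\gamma([0,1))\subset S$ and $\gamma(1)\notin S$. For $s\in J$ let $\gamma_s:[0,1)\to D_{sa}$ be the transported path. The Bergman length of $\gamma_s|_{[r,1)}$ does not depend on $s$ and tends to $0$ as $r\to1$. By completeness, $\gamma_s(r)$ converges to a point $z(s)\in D_{sa}$. The Bergman metric of a bounded domain dominates a multiple of the Euclidean metric that depends only on the diameter. So the convergence is uniform in $s$. Hence $s\mapsto(sa,z(s))$ is a continuous curve in $D$ and a uniform limit of integral curves. It is therefore an integral curve through $\gamma(1)$, a contradiction. The claim follows.

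Define $\Phi(a,z_0)=(a,z(1))$, where
\[
\frac{dz^\alpha}{ds}=\sum a^jV_j^\alpha(sa,z),\qquad z(0)=z_0\in D_0 .
\]
The equation is holomorphic in $(a,z)$, so $\Phi:\B\times D_0\to D$ is holomorphic. Reversing the flow shows that $\Phi$ is bijective on each fibre. Thus $\Phi$ is biholomorphic.
\end{proof}

\end{document}
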